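\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\ot}{\otimes}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fg}{\textup{\textbf{Fg}}}
\newcommand{\Fgt}{\textup{\textbf{Fgt}}}
\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Coh}{H}

\begin{document}
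\title[Finite tensor categories and Hochschild cohomology]{On finite tensor categories and Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergh has shown that, over an algebraically closed field, finite generation of cohomology for a finite tensor category is equivalent to its Hochschild counterpart for an underlying algebra. We give a short proof, valid over perfect fields, by exhibiting the cohomology ring as a retract of the Hochschild cohomology ring.
\end{abstract}

\maketitle

\section{Introduction}

The theory of support varieties for a finite group $G$ over a field $k$ rests on two facts due to Evens, Golod, and Venkov \cite{E,G,V}: the algebra $\Coh^*(G,k)$ is finitely generated, and $\Ext^*_{kG}(M,M)$ is a finite module over it whenever $M$ is finite-dimensional. Both statements make sense in any finite tensor category $\C$, with the unit object in place of the trivial module, and a conjecture of Etingof and Ostrik \cite{EO} predicts that they remain true there.

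Modules over an arbitrary finite-dimensional algebra $A$ have no tensor product, and their support varieties are defined instead through the Hochschild cohomology ring $\HH^*(A)$; see \cite{SS}. The corresponding finiteness condition was introduced in \cite{EHSST}, and it can fail \cite{X}.

When $\C$ is equivalent to $\mod A$, Bergh \cite{Be2} proved that the condition for $A$ implies the one for $\C$. Over an algebraically closed field he also proved the converse, and that the two cohomology rings then have the same Krull dimension. For the converse, he passes to the Deligne tensor product of $\C$ with its dual category, applies a finite generation result of Negron and Plavnik \cite{NP}, and identifies this product with the category of $A$-bimodules. The Krull dimensions are compared through results on complexity, and independence of the choice of $A$ is deduced from derived invariance \cite{KPS}.

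In this paper, we prove the whole theorem without any of these tools. Tensoring with an object of $\C$ is an exact endofunctor of $\mod A$, so it is given by a bimodule. This yields a split embedding $\Coh^*(\C)\to\HH^*(A)$ that respects the actions of the two rings. If $\C$ has finitely generated cohomology, then a composition series of the bimodule $A$ shows that the larger ring is a finite module over the smaller one. This gives the converse and the equality of Krull dimensions at the same time, and the field only needs to be perfect.

The individual ingredients are known, and our contribution is to combine them. For Hopf algebras, the embedding and its compatibility with the actions appear in the appendix of Pevtsova and Witherspoon \cite{PW}, and the two finiteness conditions are compared in \cite[Proposition 3.4]{NWW} and \cite[Lemma 4.2]{Be1}. The reduction to simple bimodules comes from \cite[Proposition 2.4]{EHSST}; see also \cite[Lemma 3.2]{Be1}. For tensor categories, the closest work is that of Shimizu \cite{Sh}, who defines Hochschild cohomology by means of right exact endofunctors and studies the same functor $X\mapsto X\ot-$. He computes its right adjoint as an end, shows that this adjoint is exact, and deduces that $\HH^*(A)$ is the cohomology of $\C$ with coefficients in the adjoint algebra. We need only the functor itself, and not its adjoint.

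\section{Tensor categories, bimodules and cohomology}

Throughout, $k$ is a field, and all functors and equivalences are $k$-linear. For a finite-dimensional $k$-algebra $A$, we write $\mod A$ for the category of finite-dimensional left modules. A \emph{bimodule} is an object of $\mod A^{\e}$, where $A^{\e}=A\ot_kA^{\op}$.

Let $(\C,\ot,\unit)$ be a finite tensor category over $k$. Thus $\C$ is a locally finite $k$-linear abelian category with enough projectives and finitely many isomorphism classes of simple objects, carrying a rigid monoidal structure with bilinear tensor product and simple unit. It has projective generators, and each such $P$ gives an equivalence $\Hom_{\C}(P,-)\colon\C\to\mod\End_{\C}(P)^{\op}$. Rigidity implies that $\ot$ is exact in each variable, and that there are natural isomorphisms
\begin{equation}\label{eq:dual}
\Hom_{\C}(X\ot M,N)\simeq\Hom_{\C}(X,N\ot M^*),
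\end{equation}
where $M^*$ is the left dual of $M$. For these facts, see \cite[Section 1.8, Propositions 2.10.8 and 4.2.1]{EGNO}.

The algebras $\Coh^*(\C)=\Ext^*_{\C}(\unit,\unit)$ and $\HH^*(A)=\Ext^*_{A^{\e}}(A,A)$ are graded-commutative \cite{SA}, and so they are Noetherian whenever they are finitely generated. To describe their actions, choose projective resolutions $R\to\unit$ in $\C$ and $Q\to A$ in $\mod A^{\e}$. For $M\in\C$, the complex $R\ot M$ is a projective resolution of $M$, by \eqref{eq:dual} and the exactness of $\ot$. For $M\in\mod A$, the same is true of $Q\ot_AM$, because $Q\to A$ is a homotopy equivalence of complexes of right modules, and $A^{\e}\ot_AM\simeq A\ot_kM$ is free. Tensoring chain maps $R\to R[n]$ and $Q\to Q[n]$ with $M$ therefore gives homomorphisms of graded algebras
\[
\varphi_M\colon\Coh^*(\C)\to\Ext^*_{\C}(M,M),\qquad
\psi_M\colon\HH^*(A)\to\Ext^*_A(M,M).
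\]
Note that $\varphi_{\unit}$ is the identity. Through these maps and the Yoneda product, $\Ext^*_{\C}(M,N)$ is a right $\Coh^*(\C)$-module and $\Ext^*_A(M,N)$ is a right $\HH^*(A)$-module. The analogous left actions differ from these only by signs \cite[Corollary 2.3]{BPW}, \cite[Corollary 1.3]{SS}, so we use right modules only.

\begin{definition}
(1) Condition \Fgt{} for $\C$ requires that the $k$-algebra $\Coh^*(\C)$ and all the $\Coh^*(\C)$-modules $\Ext^*_{\C}(M,M)$, for $M\in\C$, be finitely generated.

(2) Condition \Fg{} for $A$ requires that the $k$-algebra $\HH^*(A)$ and all the $\HH^*(A)$-modules $\Ext^*_A(M,M)$, for $M\in\mod A$, be finitely generated.
\end{definition}

The two isomorphisms in the first lemma are standard; compare \cite[Lemma 2.4]{NP} and \cite[Corollary IX.4.4]{CE}. One argument proves both.

\begin{lemma}\label{lem:adj}
\textup{(1)} For $M,N\in\C$, there is an isomorphism of $\Coh^*(\C)$-modules
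\[
\Ext^*_{\C}(M,N)\simeq\Ext^*_{\C}(\unit,N\ot M^*).
\]

\textup{(2)} For $M,N\in\mod A$, there is an isomorphism of $\HH^*(A)$-modules
\[
\Ext^*_A(M,N)\simeq\Ext^*_{A^{\e}}(A,\Hom_k(M,N)).
\]
\end{lemma}

\begin{proof}
From \eqref{eq:dual} and the tensor-Hom adjunction we get isomorphisms of complexes
\begin{align*}
\Hom_{\C}(R\ot M,N)&\simeq\Hom_{\C}(R,N\ot M^*),\\
\Hom_A(Q\ot_AM,N)&\simeq\Hom_{A^{\e}}(Q,\Hom_k(M,N)).
\end{align*}
By naturality, they commute with precomposition by chain maps $R\to R[n]$ and $Q\to Q[n]$, respectively, which is how the two rings act. Now take cohomology.
\end{proof}

Write $\Rex(\mod A)$ for the category of right exact endofunctors of $\mod A$. The Eilenberg--Watts theorem (see \cite[Section 1.8]{EGNO}) says that
\begin{equation}\label{eq:EW}
\mod A^{\e}\longrightarrow\Rex(\mod A),\qquad V\longmapsto V\ot_A-
\end{equation}
is an equivalence. Its inverse sends $F$ to $F(A)$, with the right action obtained by applying $F$ to the right multiplications of $A$. This is all that is needed to compare the two cohomology rings.

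\begin{lemma}\label{lem:retract}
Suppose that $\C=\mod A$ as a $k$-linear category. Then there is a homomorphism of graded $k$-algebras $\iota\colon\Coh^*(\C)\to\HH^*(A)$ such that
\[
\psi_M\circ\iota=\varphi_M\qquad\text{for all }M\in\C.
\]
In particular $\psi_{\unit}\circ\iota=\id$, so $\iota$ is injective and $\psi_{\unit}$ is surjective.
\end{lemma}

\begin{proof}
For $X\in\C$, let $L(X)=X\ot A$ be the bimodule that corresponds to the functor $X\ot-$ under \eqref{eq:EW}. Thus $L(X)\ot_AM\simeq X\ot M$ naturally in $X$ and $M$, and the unit constraint $\unit\ot-\simeq\id$ identifies $L(\unit)$ with $A$. The functor $L\colon\C\to\mod A^{\e}$ is exact because $\ot$ is. Let $\iota$ be the homomorphism that it induces on Yoneda algebras.

Since $L(R)$ is a resolution of $A$, there is a chain map $c\colon Q\to L(R)$ lifting $\id_A$. If $\eta\in\Coh^n(\C)$ is represented by the cocycle $g\colon R_n\to\unit$, then $\iota(\eta)$ is represented by $L(g)\circ c_n$. Hence $\psi_M\iota(\eta)$ is represented by $(g\ot M)\circ(c_n\ot_AM)$. But $c\ot_AM\colon Q\ot_AM\to R\ot M$ is a map of projective resolutions lifting $\id_M$. So this cocycle represents the same class as $g\ot M$, namely $\varphi_M(\eta)$.
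\end{proof}

We can now prove the main theorem of \cite{Be2}, with ``perfect'' in place of ``algebraically closed''. As in that paper, the Krull dimension of a graded algebra $H$ means its rate of growth: the least integer $d\ge0$ with $\dim_kH^n=O(n^{d-1})$. The hypothesis on the field enters only through the following classical fact: over a perfect field, the tensor product of two finite-dimensional semisimple algebras is semisimple \cite[Chapter 10]{P}. For an algebraically closed field this is immediate, as both algebras are products of matrix algebras.

\begin{theorem}\label{thm:main}
For a finite tensor category $(\C,\ot,\unit)$ over a field $k$, consider these conditions:
\begin{enumerate}
\item[\textup{(1)}] $\C$ satisfies \Fgt{};
\item[\textup{(2)}] $\End_{\C}(P)^{\op}$ satisfies \Fg{} for some projective generator $P$;
\item[\textup{(3)}] $\End_{\C}(P)^{\op}$ satisfies \Fg{} for all projective generators $P$;
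\item[\textup{(4)}] some finite-dimensional $k$-algebra $A$ with $\mod A\simeq\C$ satisfies \Fg{};
\item[\textup{(5)}] all finite-dimensional $k$-algebras $A$ with $\mod A\simeq\C$ satisfy \Fg{}.
\end{enumerate}
Conditions \textup{(2)--(5)} are equivalent, and they imply \textup{(1)}. If $k$ is perfect, then all five are equivalent, and when they hold, $\Coh^*(\C)$ has the same Krull dimension as the Hochschild cohomology ring of each algebra in \textup{(2)--(5)}.
\end{theorem}

\begin{proof}
Let $A$ be any finite-dimensional algebra with $\mod A\simeq\C$. Then \eqref{eq:EW} gives an equivalence $\mod A^{\e}\simeq\Rex(\C)$, which takes $A$ to the identity functor and turns $-\ot_AM$ into evaluation at $M$. Hence $\HH^*(A)\simeq\Ext^*_{\Rex(\C)}(\id,\id)$, and $\psi_M$ is obtained by evaluating a projective resolution of $\id$, together with its chain maps, at $M$. This description does not involve $A$, so \Fg{} holds either for all such algebras or for none. Since the algebras $\End_{\C}(P)^{\op}$ are among them, (2)--(5) are equivalent.

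Transporting the tensor structure along the equivalence, we may now assume that $\C=\mod A$. Put $H=\Coh^*(\C)$.

Suppose that $A$ satisfies \Fg{}. By Lemma \ref{lem:retract}, the algebra $H$ is a quotient of $\HH^*(A)$, so it is finitely generated. For the modules we argue as in \cite{Be2}. Given $M\in\C$, put $N=M\ot M^*$. The $\HH^*(A)$-module $\Ext^*_A(\unit,N)$ is finitely generated, being a direct summand of $\Ext^*_A(\unit\oplus N,\unit\oplus N)$. As $\HH^*(A)$ acts on it through $\psi_{\unit}\colon\HH^*(A)\to H$, it is finitely generated over $H$. By Lemma \ref{lem:adj}(1), so is $\Ext^*_{\C}(M,M)$. Thus $\C$ satisfies \Fgt{}.

Conversely, suppose that $k$ is perfect and that $\C$ satisfies \Fgt{}. Call a bimodule $V$ \emph{good} if $\Ext^*_{A^{\e}}(A,V)$ is finitely generated as an $H$-module via $\iota$. Direct summands of good bimodules are good. So are extensions of good bimodules, by the long exact sequence, since $H$ is Noetherian. Moreover, Lemmas \ref{lem:adj}(2) and \ref{lem:retract} give an isomorphism of $H$-modules
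\[
\Ext^*_{A^{\e}}(A,\Hom_k(M,M))\simeq\Ext^*_{\C}(M,M),
\]
so $\Hom_k(M,M)$ is good for every $M\in\C$.

Apply this to $S=A/\rad A$. The algebra $S^{\e}=S\ot_kS^{\op}$ is the quotient of $A^{\e}$ by a nilpotent ideal, so every simple bimodule is an $S^{\e}$-module. Since $k$ is perfect, $S^{\e}$ is semisimple. Its faithful module $\Hom_k(S,S)\simeq S\ot_k\Hom_k(S,k)$ therefore has every simple bimodule as a direct summand. Hence the simple bimodules are good, and by induction on length all bimodules are good.

In particular $A$ is good, that is,
\[
\HH^*(A)=x_1\,\iota(H)+\dots+x_t\,\iota(H)
\]
for some homogeneous elements $x_i$. The $x_i$ and the images of finitely many generators of $H$ then generate $\HH^*(A)$ as an algebra. Each $\Ext^*_A(M,M)$ is finitely generated over $H$ via $\varphi_M=\psi_M\circ\iota$, hence also over $\HH^*(A)$. Thus $A$ satisfies \Fg{}. Finally, as $\iota$ is injective,
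\[
\dim_kH^n\;\le\;\dim_k\HH^n(A)\;\le\;\sum_{i=1}^t\dim_kH^{n-|x_i|}
\]
for all $n$, and so the two Krull dimensions agree.
\end{proof}

Along the way we have proved the following, which for Hopf algebras goes back to \cite{NWW}.

\begin{corollary}
Let $\C$ be a finite tensor category over a perfect field, satisfying \Fgt{}, and let $A$ be a finite-dimensional algebra with $\mod A\simeq\C$. Then $\Coh^*(\C)$ is a graded algebra retract of $\HH^*(A)$, and $\Ext^*_{A^{\e}}(A,V)$ is a finitely generated $\Coh^*(\C)$-module for every bimodule $V$.
\end{corollary}

\begin{remark}
The statement on Krull dimensions fails over every imperfect field $k$. Let $p$ be the characteristic, choose $a\in k$ that is not a $p$th power, and put $K=k(a^{1/p})$. Then $(\mod K,\ot_K,K)$ is a finite tensor category over $k$ in the above sense. It satisfies \Fgt{}, and its cohomology ring $K$ has Krull dimension zero. On the other hand $K^{\e}\simeq K[t]/(t^p)$, so $\HH^n(K)\simeq K$ for all $n\ge0$, and $\HH^*(K)$ has Krull dimension one.
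\end{remark}

\end{document}
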